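# The Erdős–Pach quasi-Ramsey number has order $k\log k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Pach asked in 1983 whether $\Omega(k\log k)$ vertices are needed to force, in a graph or its complement, a $k$-vertex subgraph of minimum degree at least $(k-1)/2$. We show that they are, and solve the problem at every density. Uniformly for $1\le D\le (k-1)/2$, it takes $\Theta(k\log 2D)$ vertices to force an induced $k$-vertex subgraph with minimum degree at least $D$ or maximum degree at most $D$. The upper bound uses an exchange argument of Demeulemeester and Peters for hedonic games. We also settle a problem of Falgas-Ravry, Markström and Verstraëte on full subgraphs, and a threshold problem of Kang, Long, Patel and Regts.

## 1. Introduction

Let $0<p<1$. A vertex set $S$ of a graph $G$ is *$p$-full* if $G[S]$ has minimum degree at least $p(|S|-1)$, and *$p$-co-full* if $G[S]$ has maximum degree at most $p(|S|-1)$. It is *$p$-homogeneous* if either holds. By complementation we may assume $p\le 1/2$.

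Let $Q_p(k)$ be the least $n$ such that every $n$-vertex graph has a $p$-homogeneous set of size at least $k$. Define $Q_p^*(k)$ in the same way for size exactly $k$.

### Previous results

Erdős and Pach [2] proved
$$\Omega\!\left(\frac{k\ln k}{\ln\ln k}\right)\le Q_{1/2}(k)\le O(k\ln k),\qquad Q^*_{1/2}(k)=O(k^2).$$
Kang, Long, Patel and Regts [6] improved the last bound to $O(k\ln k)$. Erdős and Pach also asked whether $Q^*_{1/2}(k)=\Omega(k\ln k)$. This question is recorded as open in [6]. To my knowledge, the order of the 1983 lower bound has not been improved; see also [7, 8].

For general $p$, the bound $Q_p(k)=O(k\ln k)$ is proved in [8]. That paper also remarks that the exact-size version can be deduced when $p$ is fixed.

Falgas-Ravry, Markström and Verstraëte [5] studied the case where $p$ is the density of the graph. Let $g(n,p)$ be the minimum, over $n$-vertex graphs with exactly $p\binom n2$ edges, of the size of a largest $p$-homogeneous set. Let $g(n)=\min_p g(n,p)$. They proved
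$$\Omega(n/\ln n)\le g(n)\le O(n\ln\ln n/\ln n),$$
and asked for the orders of magnitude of $g(n)$ and $g(n,p)$.

Finally, let $Q^*(k,t)$ be the least $n$ that forces, in a graph or its complement, a $k$-vertex subgraph of minimum degree at least $(k-1)/2+t$. This is known to be polynomial in $k$ for $t=O(\sqrt{k/\ln k})$ [6], and superpolynomial for $t=\omega(\sqrt{k\ln k})$ [7]. Locating the transition is the other open problem in [6].

### New results

Throughout, $c$, $C$ and all implied constants are positive and absolute.

**Theorem 1.** For all $k\ge2$ and $0<p\le1/2$,
$$c\,k\ln(2+pk)\le Q_p(k)\le Q_p^*(k)\le C\,k\ln(2+pk).$$
In particular, $Q_{1/2}(k)$ and $Q^*_{1/2}(k)$ are both $\Theta(k\ln k)$.

**Theorem 2.** If $n\ge2$, $0<p\le 1/2$ and $p\binom n2$ is an integer, then
$$g(n,p)=\Theta\!\left(\frac n{\ln(2+pn)}\right).$$
Consequently, $g(n)=\Theta(n/\ln n)$.

**Theorem 3.** For all $k\ge2$ and $0\le t\le (k-1)/2$,
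$$c\,k\left(\ln k+e^{t^2/k}\right)\le Q^*(k,t)\le C\,k\left(\ln k+e^{Ct^2/k}\right).$$
Thus $Q^*(k,t)$ is polynomial in $k$ if and only if $t=O(\sqrt{k\ln k})$.

A concluding remark in the arXiv version of [6] asserts superpolynomial growth already for $t=\omega(\sqrt{k\ln\ln k})$. The proposition cited there gives only growth faster than $k(\ln k)^{O(1)}$, which agrees with Theorem 3.

### Method

Demeulemeester and Peters [1, Theorem 1] showed that in a symmetric hedonic game with no small blocking coalition, large coalitions can gain only a limited amount. They choose blocks of size $k-1$ with maximum total weight. If a leftover agent values a block highly, then either the agent and the block form a blocking $k$-set, or swapping the agent in increases the weight.

We apply this argument with utility $1-p$ on edges and $-p$ on non-edges, and also with the signs reversed. Homogeneous sets then play the role of blocking coalitions. If no homogeneous $k$-set exists, the argument shows that discrepancy grows at most *linearly* beyond size $k$. But every graph on $N\ge 1+1/p$ vertices has discrepancy $\Omega(\sqrt p\,N^{3/2})$. We first make the discrepancy of $k$-sets small by deleting vertices, and then compare these two growth rates.

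The exchange argument also orders the vertices into blocks so that later vertices have too few neighbours in each earlier block. Our lower bound is a direct construction with this structure, obtained by changing the weights in the layered random graph of [2]. Theorem 3 combines that construction and our deletion lemma with two known discrepancy results.

## 2. The exchange lemma

Fix $G=(V,E)$ and $0<p\le 1/2$. For distinct $u,v$, put $w(uv)=\mathbf 1_{uv\in E}-p$. Define
$$w(S)=\sum_{\{u,v\}\subseteq S}w(uv),\qquad w(v,S)=\sum_{u\in S\setminus\{v\}}w(uv).$$
For disjoint $X,Y$, put $w(X,Y)=\sum_{v\in X}w(v,Y)$.

A set $S$ *has margin $\tau$* if there is a sign $\sigma\in\{\pm1\}$ such that $\sigma w(v,S)\ge\tau$ for every $v\in S$. So $S$ is $p$-homogeneous exactly when it has margin $0$.

The next lemma is the exchange step of [1], applied to one block at a time. Related exchange arguments go back to Lovász [9] and appear in [5, 6].

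**Lemma 4 (exchange).** Let $k\ge2$, and suppose $G$ has no $p$-homogeneous $k$-set. Let $U\subseteq V$ satisfy $|w(S)|\le K$ for all $S\subseteq U$ with $|S|\le k$. Then every $W\subseteq U$ satisfies
$$|w(W)|\le\left\lceil\frac{|W|}{k-1}\right\rceil K.$$

*Proof.* Fix a sign $\sigma$. We bound $\sigma w(W)$ by induction on $|W|$. The case $|W|\le k-1$ is immediate. Otherwise, let $B$ maximise $\sigma w$ among the $(k-1)$-subsets of $W$.

Take $v\in W\setminus B$ and put $S=B\cup\{v\}$. For every $u\in S$, the maximality of $B$ gives
$$\sigma w(u,S)=\sigma w(S)-\sigma w(S\setminus\{u\})\ge\sigma w(S)-\sigma w(B)=\sigma w(v,B).$$
Since $S$ is not homogeneous, $\sigma w(v,B)<0$. This holds for all $v\in W\setminus B$, so
$$\sigma w(W)\le\sigma w(B)+\sigma w(W\setminus B)\le K+\sigma w(W\setminus B).$$
Apply the induction hypothesis to $W\setminus B$. ∎

## 3. Discrepancy, thinning and deletion

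The first lemma is a standard estimate of the type proved in [3, 4]. We include a proof because $p$ need not be the density of $G$.

**Lemma 5 (discrepancy).** If $|U|=N$ and $p(N-1)\ge1$, then some $W\subseteq U$ has
$$|w(W)|\ge \frac{N\sqrt{p(N-1)}}{120}.$$

*Proof.* Put $\delta=p(N-1)$, and let $X$ be a uniformly random subset of $U$. For $v\in U$ we have
$$2w(v,X)=w(v,U)+Z,\qquad Z=\sum_{u\in U\setminus\{v\}}\varepsilon_u w(uv),$$
where the $\varepsilon_u$ are independent uniform signs. Since $Z$ is symmetric,
$$2\,\mathbb E|w(v,X)|\ge\max\{|w(v,U)|,\ \mathbb E|Z|\}.$$

If $v$ has at most $\delta/2$ neighbours in $U$, then $|w(v,U)|\ge\delta/2\ge\sqrt\delta/2$. Otherwise $\mathbb EZ^2\ge(1-p)^2\delta/2\ge\delta/8$. As $\mathbb EZ^4\le3(\mathbb EZ^2)^2$, Hölder's inequality then gives $\mathbb E|Z|\ge\sqrt{\delta/24}$. In both cases, $\mathbb E|w(v,X)|\ge\sqrt\delta/10$.

The variable $w(v,X)$ is independent of the event $v\notin X$. Hence some $X$ satisfies
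$$\sum_{v\in U\setminus X}|w(v,X)|\ge N\sqrt\delta/20.$$
Splitting the sum by sign gives $Y\subseteq U\setminus X$ with $|w(X,Y)|\ge N\sqrt\delta/40$. Since $w(X,Y)=w(X\cup Y)-w(X)-w(Y)$, one of these three sets works. ∎

The next lemma uses random sampling with alterations. We need the Chernoff bounds for a binomial variable $Z$ with mean $\mu$:
$$\Pr(Z\le\mu-x)\le e^{-x^2/(2\mu)},\qquad \Pr(Z\ge\mu+x)\le e^{-x^2/(2(\mu+x/3))}.$$

**Lemma 6 (thinning).** Suppose $d=pk\ge1$, and put $\tau=200\sqrt{d\ln(2d)}$. Every set $S$ with margin $\tau$ and $k\le|S|\le4k$ contains a $p$-homogeneous $k$-set.

*Proof.* Put $\ell=|S|$ and $s=\sqrt{d\ln(2d)}$. Then $0.8\le s\le d$, so
$$\exp\left(-\frac{(24s)^2}{2(d+24s)}\right)\le(2d)^{-11}.\tag{1}$$

*Positive sign.* Every vertex of $S$ has at least $p\ell+\tau-1\ge d+1$ neighbours in $S$. Keep each vertex independently with probability
$$\beta=\frac k\ell\left(1-\frac1{2d}\right)\ge\frac18.$$
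For each $v\in S$, the expected number of kept neighbours is at least
$$d-\tfrac12+\tfrac{\tau-1}8\ge d+24s.$$
By the lower tail bound and (1), the probability that $v$ has fewer than $d$ kept neighbours is at most $(2d)^{-11}$.

For each such $v$, add $\lceil d\rceil$ of its neighbours in $S$ to the kept set. The resulting set $T$ has expected size at most
$$k\left(1-\frac1{2d}\right)+4k\cdot2d\cdot(2d)^{-11}\le k.$$
Choose an outcome with $|T|\le k$. Every vertex of $S$ has at least $d\ge p(k-1)$ neighbours in $T$. So any $k$-set between $T$ and $S$ is $p$-full.

*Negative sign.* Every vertex of $S$ has at most $p\ell-\tau$ neighbours in $S$. It suffices to find at least $k$ vertices inducing maximum degree at most $d-1$, since any $k$ of them then form a $p$-co-full set.

Put $\beta=\frac k\ell(1+\frac1d)\ge\frac14$. If $\beta\ge1$, then $p\ell\le d+1$, and $S$ itself works. Otherwise, keep each vertex independently with probability $\beta$. The expected number of kept neighbours of any vertex is at most
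$$d+1-\tau/4\le d-1-24s.$$
Delete every kept vertex that has more than $d-1$ kept neighbours. By the upper tail bound and (1), the expected number of survivors is at least
$$k(1+1/d)\left(1-(2d)^{-11}\right)\ge k.$$
Some outcome therefore gives the required set. ∎

The last lemma adapts the greedy deletion argument of [2, 6]. We cap the sizes of the sets considered, so that thinning is only ever needed by a factor of at most four.

**Lemma 7 (deletion).** Let $\tau>0$ and $M\ge1$. Suppose no set of size between $k$ and $4k$ has margin $\tau$. Let $U\subseteq V$ satisfy $|w(S)|\le M\tau k$ for all $S\subseteq U$ with $|S|\le4k$. Then there is $U'\subseteq U$ with
$$|U\setminus U'|\le6k\lceil\log_{3/2}M\rceil$$
such that $|w(S)|\le10\tau k$ for all $S\subseteq U'$ with $|S|\le k$.

*Proof.* Start with $U_1=U$. Let $X_i$ maximise $|w(X)|-\tau|X|$ over all $X\subseteq U_i$ with $|X|\le4k$, allowing the empty set. Call the maximum $\phi_i$, and put $U_{i+1}=U_i\setminus X_i$. Then
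$$M\tau k\ge\phi_1\ge\phi_2\ge\dots\ge0.$$

Choose a sign $\sigma_i$ with $\sigma_iw(X_i)=|w(X_i)|$. Comparing $X_i$ with $X_i\setminus\{v\}$ shows that $\sigma_iw(v,X_i)\ge\tau$ for all $v\in X_i$. Hence $|X_i|<k$.

Among $X_i,\dots,X_{i+6}$, four sets have the same sign $\sigma$. Call them $Y_1,\dots,Y_4$ in order, and call their values $f_1\ge\dots\ge f_4$. For $a<b$, the set $Y_a\cup Y_b$ was a candidate when $Y_a$ was chosen. Thus $f_a+f_b+\sigma w(Y_a,Y_b)\le f_a$, that is,
$$\sigma w(Y_a,Y_b)\le-f_b.$$
For $Y=Y_1\cup\dots\cup Y_4$, it follows that
$$\sigma w(Y)\le\tau|Y|+\sum_{b=1}^4f_b-\sum_{b=1}^4(b-1)f_b\le\tau|Y|+f_1-3f_4.$$

The set $Y$ was a candidate when $Y_1$ was chosen, so also $-\sigma w(Y)\le f_1+\tau|Y|$. Adding the two inequalities gives $3f_4\le2f_1+8\tau k$. Therefore
$$\phi_{i+6}-8\tau k\le\tfrac23(\phi_i-8\tau k).$$
With $J=\lceil\log_{3/2}M\rceil$, we obtain $\phi_{6J+1}\le9\tau k$. Take $U'=U_{6J+1}$. ∎

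## 4. The upper bound in Theorem 1

For every $0<p\le1/k$, a $k$-set is $p$-homogeneous exactly when it is independent or induces no isolated vertex. So we may assume $d=pk\ge1$.

Let $G$ have $n$ vertices and no $p$-homogeneous $k$-set. Put $\tau=200\sqrt{d\ln(2d)}$. By Lemma 6, no set of size between $k$ and $4k$ has margin $\tau$.

**Step 1: remove the dense part.** Call $S$ *dense* if $|S|\le4k$ and every vertex of $S$ has at least $4d+\tau$ neighbours in $S$. A dense set has margin $\tau$, so it has fewer than $k$ vertices. The union of two dense sets is therefore dense. It follows that the union $R$ of all dense sets has $|R|<k$.

Put $U=V\setminus R$, and let $S\subseteq U$ have $|S|\le4k$. No nonempty subset of $S$ is dense. Repeatedly removing a vertex of minimum degree shows that $S$ spans at most $(4d+\tau)|S|$ edges. Also $p\binom{|S|}2\le8dk$. Hence
$$|w(S)|\le4k(4d+\tau)\le5d\,\tau k.$$

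**Step 2: reduce the discrepancy of small sets.** Apply Lemma 7 with $M=5d$. We obtain a set $U'$ of size
$$N\ge n-k-6k\lceil\log_{3/2}(5d)\rceil\tag{2}$$
in which every set $S$ of at most $k$ vertices has $|w(S)|\le10\tau k$.

**Step 3: pass from small sets to large sets.** Suppose $N\ge2k$. Then $\lceil N/(k-1)\rceil\le3N/k$, so Lemma 4 gives
$$|w(W)|\le30\tau N\qquad\text{for all }W\subseteq U'.$$
Since $p(N-1)\ge pN/2\ge1$, Lemma 5 now yields $\sqrt{pN/2}\le3600\tau$. Thus
$$N=O(\tau^2/p)=O(k\ln(2d)).$$
This bound also holds when $N<2k$. Together with (2), it gives $n=O(k\ln(2d))$, and hence $Q_p^*(k)=O(k\ln(2+pk))$. ∎

## 5. The construction

**Proposition 8.** There is an absolute constant $C_0$ with the following property. For all $n\ge2$ and $0<p\le1/2$, some $n$-vertex graph with exactly $\lfloor p\binom n2\rfloor$ edges has no $p$-homogeneous set of size at least $C_0n/\ln(2+pn)$.

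As in [2, 7], we use $L$ layers, with a density excess $a_i$ inside layer $i$ and a deficit between layers. In those papers the deficit between layers $i$ and $j$ is $\sqrt{a_ia_j}/(2L)$, and consecutive $a_i$ differ by a power of $L$. This is the source of the $\ln\ln k$ loss. We take the deficit to be $\min\{a_i,a_j\}$, which allows a constant ratio between consecutive $a_i$. As in [5], a second copy with opposite signs balances the density.

*Proof.* We may assume that $pn$ exceeds a large absolute constant. Otherwise, a large $C_0$ makes the stated size greater than $n$. Put
$$L=\left\lfloor\frac{\ln(pn)}{10}\right\rfloor,\qquad m=\left\lfloor\frac n{2L}\right\rfloor,\qquad a_i=16^{-i}.$$
Then $m\ge n/(4L)\ge2L$ and $a_L\ge(pn)^{-0.3}$.

Choose disjoint $m$-sets $V_i^\sigma$ for $1\le i\le L$ and $\sigma\in\{\pm1\}$. Fewer than $2L\le m$ vertices are left over. For $u\in V_i^\sigma$ and $v\in V_j^\sigma$ with the same sign $\sigma$, allowing $u=v$, define
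$$A_{uv}=\begin{cases}\sigma a_i,&i=j,\\-\sigma a_{\max(i,j)},&i\ne j.\end{cases}$$
Set all other entries to zero. Write $A(X,Y)=\sum_{u\in X,\,v\in Y}A_{uv}$.

**Realising the weights by a graph.** Join distinct $u,v$ independently with probability $p(1+A_{uv})\in[0,1]$. The two signs cancel, so the expected number of edges is $p\binom n2$.

For $X,Y\subseteq V$, let $e(X,Y)$ count the ordered adjacent pairs in $X\times Y$. This is a sum of independent variables in $[0,2]$, with total variance at most $2pn^2$. Put
$$\eta=\frac{10pn^2}{\sqrt{pn}}\le pn^2.$$
Bernstein's inequality gives
$$\Pr\big(|e(X,Y)-\mathbb Ee(X,Y)|>\eta\big)\le2\exp\left(-\frac{\eta^2}{4pn^2+4\eta/3}\right)\le2e^{-16n}.$$
There are $4^n$ pairs $(X,Y)$, so in some outcome all these deviations are at most $\eta$.

Fix such an outcome. Adding or deleting at most $\eta/2+1$ edges makes the edge count exactly $\lfloor p\binom n2\rfloor$, and changes each $e(X,Y)$ by at most $\eta+2$. In the resulting graph, for all $X\subseteq S\subseteq V$,
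$$\left|\sum_{v\in X}w(v,S)-pA(X,S)\right|\le2\eta+2+pn\le3\eta.\tag{3}$$
The term $pn$ accounts for the diagonal of $A$.

Put $\Gamma=a_Lm^2/L$. Since $pn$ is large,
$$p\Gamma\ge\frac{pn^2}{16L^3(pn)^{0.3}}>3\eta.\tag{4}$$

**No large set is homogeneous.** Let $|S|\ge9m$. For some sign $\sigma$, the set $S'=S\cap\bigcup_iV_i^\sigma$ has at least $4m$ vertices. Put $s_i=|S\cap V_i^\sigma|\le m$.

First we find a vertex with $\sigma w(v,S)>0$. Put $y_i=4^{-i}s_i$. Then
$$\sigma A(S',S)=\sum_ia_is_i^2-2\sum_{i<j}a_js_is_j=\sum_iy_i^2-2\sum_{i<j}4^{-(j-i)}y_iy_j.$$
We have $2y_iy_j\le y_i^2+y_j^2$ and $2\sum_{r\ge1}4^{-r}=2/3$. Together with the Cauchy–Schwarz inequality, these give
$$\sigma A(S',S)\ge\frac13\sum_iy_i^2\ge\frac{a_L(4m)^2}{3L}\ge\Gamma.$$
By (3) and (4), some $v\in S'$ has $\sigma w(v,S)>0$.

Next we find a vertex with $\sigma w(v,S)<0$. Let $j$ be the largest index with $s_j\ge m/L$, which exists because $\sum_is_i\ge4m$. Then $\sum_{i>j}s_i\le m$ and $s_j\le m$, so $\sum_{i<j}s_i\ge2m$. Put $X=S\cap V_j^\sigma$. Layers after $j$ contribute nonpositively to $\sigma A(X,S)$, so
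$$\sigma A(X,S)\le a_js_j\Big(s_j-\sum_{i<j}s_i\Big)\le-a_js_jm\le-\Gamma.$$
By (3) and (4), some $v\in X$ has $\sigma w(v,S)<0$.

Thus $S$ is neither $p$-full nor $p$-co-full. Since $9m=O(n/\ln(2+pn))$, the proposition follows. ∎

**Proof of the lower bound in Theorem 1.** Put $n=\lfloor k\ln(2+pk)/C_0\rfloor$. If $n<k$, then trivially $Q_p(k)>n$. If $n\ge k$, then $C_0n/\ln(2+pn)\le k$, and Proposition 8 gives $Q_p(k)>n$. In both cases, $Q_p(k)>k\ln(2+pk)/C_0$. ∎

**Proof of Theorem 2.** Proposition 8 gives the upper bound on $g(n,p)$. For the lower bound, take $C\ge2$ in Theorem 1. Then every $n$-vertex graph has a $p$-homogeneous set of each size $k$ with $2\le k\le n/(C\ln(2+pn))$. Single vertices are also homogeneous, so $g(n,p)=\Omega(n/\ln(2+pn))$.

Complementation handles $p>1/2$, and empty and complete graphs are themselves homogeneous. Minimising over $p$ gives $g(n)=\Theta(n/\ln n)$. ∎

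## 6. Proof of Theorem 3

Here $p=1/2$, and we seek a $k$-set with margin $t$. We use two published results.

**(A)** (Erdős and Spencer [4, Theorem 7.1], as stated in [6, Lemma 4].) There is an absolute constant $N_0$ such that, if $N\ge N_0$ and $\frac12\log_2N<k\le N$, then every $N$-vertex graph has a set $S$ with $|S|\le k$ and
$$|w(S)|\ge10^{-3}k^{3/2}\sqrt{\ln(5N/k)}.$$

**(B)** ([6, Lemma 6], a consequence of Spencer's six standard deviations theorem.) Let $P>1$ and $\gamma>0$. A graph on $\ell=Pk$ vertices with minimum degree at least $\ell/2+\gamma\sqrt\ell$ has an induced $k$-vertex subgraph with minimum degree at least
$$k/2+\big(\gamma/\sqrt P-19\sqrt P\big)\sqrt k.$$

**Upper bound.** Let $G$ have $n$ vertices and no $k$-set with margin $t$. Then $G$ has no clique or independent set of size $k$, so $n<4^k$ by the Erdős–Szekeres bound. Put $\tau=4t+152\sqrt k$.

We claim that no set of size $\ell\in[k,4k]$ has margin $\tau$. For $\ell=k$ this holds because $\tau\ge t$. For $\ell>k$, apply (B) to such a set, in $G$ or its complement, with $\gamma=(\tau-\frac12)/\sqrt\ell$. This gives a $k$-vertex subgraph with minimum degree at least
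$$\frac k2+\frac{\tau-1/2}4-38\sqrt k\ge\frac{k-1}2+t,$$
a contradiction.

Every set $S$ of at most $4k$ vertices has $|w(S)|\le4k^2$. So Lemma 7 applies with $U=V$ and $M=k$. It gives a set of $N\ge n-O(k\ln k)$ vertices in which $|w(S)|\le10\tau k$ whenever $|S|\le k$. Either $N<\max\{k,N_0\}$, or (A) gives
$$\ln(5N/k)\le10^8\tau^2/k=O(1+t^2/k).$$
In both cases $n=O(k\ln k)+ke^{O(1+t^2/k)}$, which is the stated upper bound.

**Lower bound.** Theorem 1 gives $Q^*(k,t)\ge Q^*_{1/2}(k)=\Omega(k\ln k)$. The other term is the usual random graph bound [2, 7]. A $k$-set $S$ with margin $t$ has $|w(S)|\ge tk/2$. By Hoeffding's inequality, this has probability at most $2e^{-t^2}$ in $G(n,1/2)$. For $n=\lfloor ke^{t^2/k}/(2e)\rfloor$, the expected number of such sets is at most
$$2(en/k)^ke^{-t^2}\le2^{1-k}<1.$$
Hence $Q^*(k,t)>ke^{t^2/k}/(2e)$. Averaging the two lower bounds completes the proof. ∎

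We have not determined the leading constant in Theorem 1 or the best constant in the exponent of Theorem 3.
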